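\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\Hf}{\mathbb{H}^{\mathfrak{gl}_n}_f}
\newcommand{\Af}{\mathfrak{A}_f}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
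\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
\allowdisplaybreaks

\title{Degree zero part of a cyclotomic double affine Hecke algebra for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every non-zero Laurent polynomial $f$ determines a subalgebra $\Hf$ of the double affine Hecke algebra of type $GL_n$ with parameters $q$ and $\tau$. Feigin and Vrabec studied the case $f=z-z^{-1}$ for $q$ not a root of unity, found the centre for formal $\tau$, and asked what happens for general $f$. We give a PBW basis, a presentation and the centre of $\Hf$ for all $f$, $q$ and $\tau$. We show that $\Hf$ is its own double centraliser in the cyclotomic double affine Hecke algebra exactly when $q$ is not a root of unity.

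For $q$ of finite order $N$, we prove that a Frobenius map identifies the centre of the cyclotomic algebra with the centre of the cyclotomic algebra at $q=1$ with Hecke parameter $\tau^N$. No condition on $N$, $\tau$ or $f$ is needed. As an application, the centre of $\Hf$ is then a normal domain of dimension $2n-1$, Cohen--Macaulay in characteristic zero, and $\Hf$ is a prime algebra of PI degree $N^{n-1}n!$.
\end{abstract}

\section{Introduction}

The rational Cherednik algebra of the symmetric group $\fS_n$ is graded, and its degree zero part deforms the crossed product of $\fS_n$ with a quotient of $U(\mathfrak{gl}_n)$. Feigin and Hakobyan found the relations, a Poincar\'e--Birkhoff--Witt (PBW) basis and the centre of this subalgebra~\cite{FH}. Bellamy, Feigin and Hird studied its ring-theoretic properties, in particular in the classical limit, where the centre becomes large~\cite{BFH}.

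Feigin and Vrabec constructed a $q$-analogue inside the double affine Hecke algebra (DAHA) $\bH_n$ of type $GL_n$~\cite{FV}. In the standard generators $T_k$, $X_i^{\pm1}$, $Y_i^{\pm1}$, and for a Laurent polynomial $f\ne0$, put
\begin{equation}\label{eq:D}
D_i=T_i\cdots T_{n-1}\,X_n^{-1}f(Y_n)\,T_{n-1}\cdots T_i
\end{equation}
and
\begin{equation}\label{eq:algebras}
\Af=\langle T_k,\,Y_i^{\pm1},\,X_i,\,D_i\rangle,\qquad
\Hf=\langle T_k,\,Y_i^{\pm1},\,X_iD_j\ (i\ne j)\rangle .
\end{equation}
Up to conventions, $\Af$ is the cyclotomic DAHA of Braverman, Etingof and Finkelberg~\cite{BEF}. Its level is the number of non-zero roots of $f$, counted with multiplicity. The algebra of~\cite{FV} is $\Hf$ for $f$ proportional to $z-z^{-1}$, with $q\in\C^\times$ not a root of unity. For this algebra, \cite[Theorem~4.14]{FV} gives a PBW basis and a presentation. Over the field $\C(\tau)$, \cite[Theorems~5.3 and~5.10]{FV} show that the centre is generated by $\tY^{\pm1}$, where $\tY=Y_1\cdots Y_n$, and that $\Hf$ and $\tY$ have a double centraliser property in $\Af$. The proofs go through the specialisation $\tau=1$, and they do not determine the centre at a given numerical $\tau\neq 1$. General $f$ is left as a question in \cite[Remark~6.4]{FV}.

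In this paper, we answer that question and remove the restrictions on $q$ and $\tau$. Over any integral domain, we prove that $\Hf$ is the degree zero part $\Af^{(0)}$ of $\Af$ and that the PBW monomials of~\cite{FV} remain a basis. We also give a presentation which adds a single generator to the affine Hecke algebra (Theorem~\ref{thm:PBW}). If $q$ is not a root of unity, then the centre is generated by $\tY^{\pm1}$ and the double centraliser property holds, for every $\tau$ and $f$ (Theorem~\ref{thm:generic}).

At roots of unity the answer is different. Let $q$ have order $N$, let the ground field be algebraically closed, and define the Laurent polynomial $f^{[N]}$ by
\begin{equation}\label{eq:norm}
f^{[N]}(z^N)=\prod_{k=0}^{N-1}f(q^kz).
\end{equation}
We give explicit generators and a basis of the centre $\cZ(\Af)$, and we obtain isomorphisms
\begin{align*}
\cZ\big(\Af(q,\tau)\big)&\cong\cZ\big(\mathfrak A_{f^{[N]}}(1,\tau^N)\big),\\
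\cZ\big(\Hf(q,\tau)\big)&\cong\cZ\big(\bH^{\mathfrak{gl}_n}_{f^{[N]}}(1,\tau^N)\big)[u]/(u^N-\tY)
\end{align*}
(Theorems~\ref{thm:Frobenius} and~\ref{thm:root}). The double centraliser of $\Hf$ in $\Af$ is now the sum of the components of degree divisible by $N$, so it is strictly larger than $\Hf$. We deduce that both centres are normal, and Cohen--Macaulay in characteristic zero or greater than $n$, and we compute the PI degrees (Theorem~\ref{thm:order}). We do not determine the Azumaya loci.

The closest earlier results are the following. A presentation and bases of the whole algebra $\Af$ are given in~\cite{BEF}. It is also shown there that its centre is an integrally closed Cohen--Macaulay domain when $q=1$ and $\tau$ is not a root of unity. This extends Oblomkov's work on $\bH_n$ at $q=1$~\cite{Ob}. Varagnolo and Vasserot studied $\bH_n$ and its centre at roots of unity of sufficiently large order~\cite{VV}. Lonergan constructed a central Frobenius map for quantised $K$-theoretic Coulomb branches at roots of unity~\cite{Lo}, and our map is an algebraic counterpart of his. What we add is that the map exists for $\Af$ at every value of the parameters and that its image is the entire centre.

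Our proofs take place in an algebra of difference-reflection operators in the variables $Y_i$, as in the residue construction of Ginzburg, Kapranov and Vasserot~\cite{GKV}. Two ideas come from the theory of Coulomb branches. One is generation by dressed minuscule monopole operators \cite[Section~6]{BFN}, \cite{We}. The other is Teleman's use of two copies of one algebra glued by an automorphism~\cite{Te}. The automorphisms that we use extend the endomorphisms of \cite[Proposition~6.1]{FV}, and they also produce all the central elements that we need.

The paper is organised as follows. Section~\ref{sec:DAHA} collects facts about the DAHA. In Section~\ref{sec:sub}, we compute relations for the elements $D_i$ and obtain the basis and the presentation. Section~\ref{sec:centre} deals with centres and centralisers. In Section~\ref{sec:order}, we study the algebras at roots of unity as modules over their centres.

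\section{DAHA of type $GL_n$ and difference-reflection operators}\label{sec:DAHA}

Let $n\ge2$, let $\kk$ be a commutative integral domain, and let $q,\tau\in\kk^\times$. Put $\kappa=\tau-\tau^{-1}$. The DAHA $\bH_n$ is the $\kk$-algebra generated by $T_1,\dots,T_{n-1}$ and the Laurent polynomial rings $\kk[X_1^{\pm1},\dots,X_n^{\pm1}]$ and $R=\kk[Y_1^{\pm1},\dots,Y_n^{\pm1}]$. The $T_k$ satisfy the braid relations of type $A_{n-1}$, and
\begin{gather}
T_k-T_k^{-1}=\kappa,\qquad T_kY_{k+1}T_k=Y_k,\qquad [T_k,Y_i]=0\quad(i\ne k,k+1),\label{eq:AHA}\\
T_kX_kT_k=X_{k+1},\qquad [T_k,X_i]=0\quad(i\ne k,k+1),\nonumber\\
\tY X_i=qX_i\tY,\qquad Y_2^{-1}X_1Y_2X_1^{-1}=T_1^2.\nonumber
\end{gather}
It is graded by $\deg X_i=1$ and $\deg T_k=\deg Y_i=0$. A superscript $(d)$ denotes the component of degree $d$. Let $H$ be the finite Hecke algebra generated by the $T_k$, and let $\cH=HR=RH$ be the affine Hecke algebra. The defining relations of $\cH$ are the braid relations and~\eqref{eq:AHA}.

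We recall some standard facts, see \cite[Sections~1.4, 3.2 and~3.7]{Ch} and \cite[Chapters~3 and~4]{Ma}. They hold over $\Z[q^{\pm1},\tau^{\pm1}]$, and hence over $\kk$. The elements $X^\lambda T_wY^\mu$ ($\lambda,\mu\in\Z^n$, $w\in\fS_n$) form a basis of $\bH_n$. There is an anti-automorphism of $\bH_n$ given by
\begin{equation}\label{eq:duality}
T_k\mapsto T_k,\qquad X_i\mapsto Y_i^{-1},\qquad Y_i\mapsto X_i^{-1}.
\end{equation}
Put $\omega=T_{n-1}\cdots T_1X_1$ and $T_0=\omega T_1\omega^{-1}$, and define $Y_i$ for all $i\in\Z$ by $Y_{i+n}=qY_i$. Then
\begin{equation}\label{eq:omega}
\omega Y_i\omega^{-1}=Y_{i-1},\qquad \omega T_k\omega^{-1}=T_{k-1}\quad(1\le k\le n-1),\qquad \omega^{-1}T_{n-1}\omega=T_0 .
\end{equation}

Let $\tW$ be the group of bijections $w\colon\Z\to\Z$ with $w(i+n)=w(i)+n$. It acts on $R$, and on the fraction field $K$ of $R$, by $w(Y_i)=Y_{w(i)}$. Let $s_k\in\tW$ ($0\le k\le n-1$) swap $k$ and $k+1$ and fix the other residue classes. Let $x_i\in\tW$ send $i$ to $i-n$ and fix the other residue classes. Then $Y_ix_j=q^{\delta_{ij}}x_jY_i$ for $1\le i,j\le n$, and each element of $\tW$ is uniquely of the form $x^\lambda w$ with $\lambda\in\Z^n$, $w\in\fS_n$. We write $\omega$ also for the shift $i\mapsto i-1$, which equals $x_ns_{n-1}\cdots s_1$. We have $s_0=x_nx_1^{-1}(1,n)$, and $s_0,\dots,s_{n-1}$ generate $Q\rtimes\fS_n$, where $Q=\{\lambda\in\Z^n\colon\sum_i\lambda_i=0\}$.

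For a reduced expression $w=s_{k_1}\cdots s_{k_r}\omega^d$, put $\ell(w)=r$ and $T_w=T_{k_1}\cdots T_{k_r}\omega^d$. The elements $T_w$ ($w\in\tW$) form a basis of $\bH_n$ as a left $R$-module. If $w=x^\lambda$, then for a suitable choice of signs \cite[Section~3.2]{Ma}
\begin{equation}\label{eq:signs}
X^\lambda=T_{k_1}^{\pm1}\cdots T_{k_r}^{\pm1}\omega^d .
\end{equation}

Consider the crossed product $\cK=K\rtimes\tW$, graded by $\deg x_i=1$. We regard it as an abstract algebra, since $\tW$ does not act faithfully on $K$ when $q$ is a root of unity. The Demazure--Lusztig operators give a graded homomorphism $\bH_n\to\cK$ with $Y_i\mapsto Y_i$, $\omega\mapsto\omega$ and
\begin{equation}\label{eq:DL}
T_k\mapsto\tau+c(Y_{k+1}/Y_k)(s_k-1),\qquad c(z)=\frac{\tau^{-1}-\tau z}{1-z}\qquad(0\le k\le n-1).
\end{equation}
Let $c_w=\prod c(Y_b/Y_a)$, where the product is over $1\le a\le n$ and $b>a$ with $w^{-1}(a)>w^{-1}(b)$. The \emph{support} of $\sum_wa_ww\in\cK$ is the set of $w$ with $a_w\ne0$.

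\begin{lemma}\label{lem:leading}
The homomorphism $\bH_n\to\cK$ is injective, and the following statements hold.
\begin{enumerate}[(1)]
\item If $\sum_va_vv\in\bH_n$ and $w$ has maximal length in its support, then $a_w\in Rc_w$. In particular, $\bH_n\cap K=R$.
\item The support of $X^\lambda-c_{x^\lambda}x^\lambda$ consists of elements shorter than $x^\lambda$.
\item The length of $x^\lambda$ is $L(\lambda):=\sum_{i<j}|\lambda_i-\lambda_j|$. The function $c_{x^\lambda}$ is the product, over all pairs $(i,j)$ with $\lambda_i>\lambda_j$, of the factors $c(q^kY_j/Y_i)$ for $\lambda_i-\lambda_j$ consecutive integers $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute~\eqref{eq:DL} into a reduced expression for $T_w$. Choosing the reflection in every factor gives $c_ww$, where $c_w\ne0$. All other choices give shorter elements. Since the $T_w$ form an $R$-basis, this triangularity implies injectivity and~(1). Part~(2) follows in the same way from~\eqref{eq:signs}, as $T_k^{-1}=T_k-\kappa$.

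For (3), take $a=i$ and $b=j+kn$ with $1\le i,j\le n$. The inequalities $a<b$ and $a+n\lambda_i>b+n\lambda_j$ mean that $0\le k<\lambda_i-\lambda_j$ if $i<j$, and that $1\le k\le\lambda_i-\lambda_j$ if $i\ge j$.
\end{proof}

From now on, we view $\bH_n$ as a subalgebra of $\cK$. Formula~\eqref{eq:DL} gives the Bernstein relation
\begin{equation}\label{eq:Bernstein}
T_kp-s_k(p)T_k=\kappa Y_k\,\frac{p-s_k(p)}{Y_k-Y_{k+1}}\qquad(p\in R,\ 0\le k\le n-1).
\end{equation}

\section{Two subalgebras of the DAHA}\label{sec:sub}

Fix $0\ne f\in\kk[z^{\pm1}]$, and define $D_i$, $\Af$ and $\Hf$ by~\eqref{eq:D} and~\eqref{eq:algebras}. We put $e_{ij}=X_iD_j$ and $S_{ij}=[D_i,X_j]$.

\subsection{Properties of $D_i$}

Let $0\ne g\in\kk[z^{\pm1}]$. The elements $x_i^{-1}g(Y_i)$ of $\cK$ are invertible, commute with each other and are permuted by $\fS_n$. Conjugation by $x_i^{-1}g(Y_i)$ acts on $K$ as $x_i^{-1}$. Hence there is a graded automorphism $\theta_g$ of $\cK$ which fixes $K\rtimes\fS_n$ pointwise and satisfies
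\begin{equation*}
\theta_g(x_i^{-1})=x_i^{-1}g(Y_i).
\end{equation*}
It fixes $\cH$, and $\theta_g(\omega^{-1})=\omega^{-1}g(Y_n)$. Introduce the shorthand
\[
A_i=T_i^{-1}\cdots T_{n-1}^{-1},\qquad B_i=T_1\cdots T_{i-1}\qquad(A_n=B_1=1).
\]
The DAHA relations and definition~\eqref{eq:D} give
\begin{equation}\label{eq:XD}
X_i=A_i\,\omega\,B_i,\qquad D_i=\theta_f(X_i^{-1})=B_i^{-1}\,\omega^{-1}f(Y_n)\,A_i^{-1}.
\end{equation}
Thus the $D_i$ commute, and $\Af$ is generated by $\cH$, $\omega$ and $\omega^{-1}f(Y_n)$. As $\omega=\theta_f(f(Y_n)\omega)$, we have
\begin{equation}\label{eq:intersection}
\Af\subseteq\bH_n\cap\theta_f(\bH_n).
\end{equation}

The next lemma extends \cite[Lemma~4.8\,(4)]{FV} to arbitrary $f$. Put
\[
U=T_0f(Y_n),\qquad \delta=\frac{f(Y_n)-f(qY_1)}{Y_n-qY_1}\in R.
\]

\begin{lemma}\label{lem:eS}
For all $i$, we have
\begin{equation}\label{eq:diag}
e_{ii}=A_if(Y_n)A_i^{-1},\qquad S_{ii}=B_i^{-1}f(qY_1)B_i-A_if(Y_n)A_i^{-1}.
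\end{equation}
For $i<j$, we have
\begin{align}
e_{ji}&=A_jB_i^{-1}\,U\,B_{j-1}A_i^{-1},& e_{ij}&=A_iB_{j-1}^{-1}\big(U-\kappa f(Y_n)\big)B_iA_j^{-1},\label{eq:e}\\
S_{ij}&=-\kappa A_jB_i^{-1}\,Y_n\delta\,B_{j-1}A_i^{-1},& S_{ji}&=-q\kappa A_iB_{j-1}^{-1}\,Y_1\delta\,B_iA_j^{-1}.\label{eq:S}
\end{align}
In particular, all $e_{ii}$ and all $S_{ij}$ belong to $\cH$.
\end{lemma}
\begin{proof}
Equalities~\eqref{eq:diag} follow from~\eqref{eq:XD} and~\eqref{eq:omega}. Let $i<j$. The braid relations give $B_jT_k=T_{k+1}B_j$ for $1\le k\le j-2$, and $A_i^{-1}T_k=T_{k-1}A_i^{-1}$ for $i<k\le n-1$. Therefore
\begin{gather*}
B_jB_i^{-1}=(T_i^{-1}\cdots T_2^{-1})\,T_1\,(T_2\cdots T_{j-1}),\\
A_i^{-1}A_j=(T_{j-1}^{-1}\cdots T_{n-2}^{-1})\,T_{n-1}\,(T_{n-2}\cdots T_i),\\
A_{i+1}^{-1}B_j=B_{j-1}A_i^{-1},\qquad B_i^{-1}A_j=A_jB_i^{-1}.
\end{gather*}
By~\eqref{eq:omega}, the first two identities become
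\[
\omega B_jB_i^{-1}\omega^{-1}=B_i^{-1}T_0B_{j-1},\qquad \omega^{-1}A_i^{-1}A_j\omega=A_jT_0A_{i+1}^{-1}.
\]
We substitute these identities and their inverses into the products of the expressions~\eqref{eq:XD}. We use that $f(Y_n)$ commutes with $T_1,\dots,T_{n-2}$, and that $f(qY_1)=\omega^{-1}f(Y_n)\omega$ commutes with $T_2,\dots,T_{n-1}$. The result is
\begin{align*}
X_jD_i&=A_jB_i^{-1}\,T_0f(Y_n)\,B_{j-1}A_i^{-1},& X_iD_j&=A_iB_{j-1}^{-1}\,T_0^{-1}f(Y_n)\,B_iA_j^{-1},\\
D_iX_j&=A_jB_i^{-1}\,f(qY_1)T_0\,B_{j-1}A_i^{-1},& D_jX_i&=A_iB_{j-1}^{-1}\,f(qY_1)T_0^{-1}\,B_iA_j^{-1}.
\end{align*}
The first line is~\eqref{eq:e}. By~\eqref{eq:Bernstein}, we have $T_0f(Y_n)-f(qY_1)T_0=\kappa Y_n\delta$. Subtracting $\kappa(Y_n-qY_1)\delta$ gives $T_0^{-1}f(Y_n)-f(qY_1)T_0^{-1}=q\kappa Y_1\delta$. This proves~\eqref{eq:S}.
\end{proof}

Let $H_{[a,b]}$ be the subalgebra of $H$ generated by the $T_k$ with $a\le k\le b$. The decomposition of $H$ over minimal coset representatives, applied to the generators $T_k$ or $T_k^{-1}$, gives
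\begin{gather}
H=\sum_{i=1}^nA_iH_{[1,n-2]}=\sum_{i=1}^nB_i^{-1}H_{[2,n-1]},\label{eq:coset1}\\
H=\sum_{i=1}^n\sum_{j=1}^{n-1}A_iB_j^{-1}H_{[2,n-2]}=\sum_{i=1}^n\sum_{j=1}^{n-1}H_{[2,n-2]}B_jA_i^{-1}.\label{eq:coset2}
\end{gather}

For $\lambda\in\Z^n$, put $\lambda_i^\pm=\max(\pm\lambda_i,0)$, $|\lambda|=\sum_i|\lambda_i|$ and $M_\lambda=X^{\lambda^+}D^{\lambda^-}$. Let $\cF_m\subset\Af$ be the span of products of elements of $\cH$ and at most $m$ letters $X_i$, $D_i$. The following basis is close to those in~\cite{BEF} and \cite[Proposition~5.5]{FV}. We include a proof that works for all parameters.

\begin{proposition}\label{prop:basisA}
The space $\cF_m$ is a free right $\cH$-module with basis $M_\lambda$, $|\lambda|\le m$.
\end{proposition}
\begin{proof}
By~\eqref{eq:coset1} and~\eqref{eq:omega},
\[
\cH X_i\subseteq\sum_jA_jH_{[1,n-2]}R\,\omega\cH=\sum_jA_j\omega\cH=\sum_jX_j\cH .
\]
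The second decomposition in~\eqref{eq:coset1} similarly gives $\cH X_i^{-1}\subseteq\sum_jX_j^{-1}\cH$. Applying $\theta_f$, we get $\cH D_i\subseteq\sum_jD_j\cH$. So elements of $\cH$ can be moved to the right end of any product. By Lemma~\ref{lem:eS}, modulo $\cF_{m-1}$ a word of $m$ letters does not depend on the order of the letters, and it vanishes if it contains both $X_i$ and $D_i$. By induction, the $M_\lambda$ with $|\lambda|\le m$ span $\cF_m$ over $\cH$.

Let $V_m\subset\cK$ be the right $K$-span of $\cF_m$. It is spanned by the elements $M_\lambda T_w$ with $|\lambda|\le m$, $w\in\fS_n$. Left multiplication by $0\ne p\in R$ is an injective linear operator on this finite-dimensional space, so it is bijective. Hence $KV_m=V_m$ and $V_aV_b\subseteq V_{a+b}$. By~\eqref{eq:DL}, $V_0$ contains $\fS_n$. By~\eqref{eq:XD}, $V_1$ contains $\omega^{\pm1}$, and therefore all $x_i^{\pm1}$. Thus $V_m$ contains the elements $x^\lambda w$ with $|\lambda|\le m$, $w\in\fS_n$. They are linearly independent over $K$, and there are as many of them as of the $M_\lambda T_w$. So the latter are independent over $K$ too.
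\end{proof}

\subsection{A presentation of $\Hf$ and a basis}

For $\lambda\in Q$ with $|\lambda|=2m$, put
\[
E_\lambda=e_{i_1j_1}\cdots e_{i_mj_m},
\]
where $i_1\le\dots\le i_m$ contains each index $i$ exactly $\lambda_i^+$ times, and $j_1\le\dots\le j_m$ contains each index $j$ exactly $\lambda_j^-$ times. These are the ordered monomials of \cite[Theorem~4.14]{FV}.

\begin{theorem}\label{thm:PBW}
Let $\kk$ be an integral domain, $q,\tau\in\kk^\times$ and $0\ne f\in\kk[z^{\pm1}]$.
\begin{enumerate}[(1)]
\item We have $\Hf=\Af^{(0)}$.
\item The elements $T_wE_\lambda Y^\mu$ with $w\in\fS_n$, $\lambda\in Q$, $\mu\in\Z^n$ form a $\kk$-basis of $\Hf$.
\item The algebra $\Hf$ is generated by $\cH$ and $U$, with defining relations
\begin{gather}
[U,T_k]=0\quad(2\le k\le n-2),\qquad [U,Y_i]=0\quad(2\le i\le n-1),\label{eq:R1}\\
UY_n-qY_1U=\kappa Y_nf(Y_n)=Y_nU-qUY_1,\label{eq:R2}\\
e_{ij}(e_{kl}+S_{lk})=e_{il}(e_{kj}+S_{jk}),\qquad (e_{ij}+S_{ji})e_{kl}=(e_{kj}+S_{jk})e_{il}.\label{eq:R3}
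\end{gather}
In~\eqref{eq:R3}, all indices run from $1$ to $n$, and $e_{ij}$, $S_{ij}$ stand for the expressions \eqref{eq:diag}--\eqref{eq:S}.
\end{enumerate}
\end{theorem}
\begin{proof}
By~\eqref{eq:e}, $\Hf$ is generated by $\cH$ and $U=A_2^{-1}e_{21}A_1$. Relations~\eqref{eq:R1} and~\eqref{eq:R2} follow from~\eqref{eq:omega} and~\eqref{eq:Bernstein}. Both sides of the first relation in~\eqref{eq:R3} equal $X_iD_jD_lX_k$, and both sides of the second equal $D_jX_iX_kD_l$. So, if $\bB$ is the algebra defined by the presentation in~(3), we have a homomorphism $\phi\colon\bB\to\Af^{(0)}$ with image $\Hf$.

Let $\cG_m\subset\bB$ be the span of words containing $U$ at most $m$ times. We claim that the elements $T_wE_\lambda$ with $|\lambda|\le2m$ span $\cG_m$ as a right $R$-module. We work in $\gr\bB$ and denote classes in $\gr_1\bB$ by a bar, so that $\bar e_{ii}=0$. By~\eqref{eq:R1} and~\eqref{eq:R2}, $\bar U$ commutes with $H_{[2,n-2]}$, and $R\bar U=\bar UR$.

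Put $\cE=H\bar UH$. As $(i,j)$ runs over pairs of distinct indices, the factors to the left of $U$ in~\eqref{eq:e} run over the elements $A_aB_b^{-1}$ in~\eqref{eq:coset2}. The factors to the right run over the elements $B_bA_a^{-1}$. All these factors are invertible in $H$. Hence
\[
\cE=\sum_{i\ne j}\bar e_{ij}H=\sum_{i\ne j}H\bar e_{ij}.
\]
Further, $\gr_1\bB=HR\bar U\cH=\cE R$, so $R\cE\subseteq\cE R$. For $m\ge1$, it follows that
\[
\gr_m\bB=\cE^mR=\sum H\,\bar e_{i_1j_1}\cdots\bar e_{i_mj_m}\,R .
\]
Relations~\eqref{eq:R3} give $\bar e_{ij}\bar e_{kl}=\bar e_{il}\bar e_{kj}=\bar e_{kj}\bar e_{il}$. Thus the product $\bar e_{i_1j_1}\cdots\bar e_{i_mj_m}$ is symmetric in the first indices and, separately, in the second indices. It vanishes if $i_a=j_b$ for some $a,b$, and otherwise it is the class of some $E_\lambda$. The claim follows by induction on $m$.

By Proposition~\ref{prop:basisA}, the space $\cF_{2m}^{(0)}$ is a free right $\cH$-module with basis $M_\lambda$, where $\lambda\in Q$ and $|\lambda|\le2m$. By Lemma~\ref{lem:eS}, $\phi(E_\lambda)-M_\lambda\in\cF^{(0)}_{|\lambda|-2}$. Hence $\phi(\cG_m)=\cF_{2m}^{(0)}$ by induction, which proves~(1). The module $\cF_{2m}^{(0)}$ is free over $R$, and its rank is the number of the elements $T_wE_\lambda$ with $|\lambda|\le2m$. The images of these elements span it, so they form an $R$-basis. This proves~(2). It also shows that $\phi$ is injective on each $\cG_m$, which proves~(3).
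\end{proof}

\begin{corollary}
If $\varphi\colon\kk\to\kk'$ is a homomorphism of integral domains with $\varphi(f)\ne0$, then $\Hf\otimes_\kk\kk'$ is the algebra attached to $\varphi(q)$, $\varphi(\tau)$, $\varphi(f)$. Thus the algebras $\Hf$ form a flat family in $q$, $\tau$ and the coefficients of $f$ simultaneously.
\end{corollary}
\begin{proof}
The natural map sends the basis of Theorem~\ref{thm:PBW}\,(2) to the corresponding basis over $\kk'$.
\end{proof}

At $\tau=1$, we have $T_k=s_k$ and $e_{ij}=x_ix_j^{-1}f(Y_j)$. So $\Hf$ deforms the crossed product of $\fS_n$ with the algebra generated by these $e_{ij}$ and the $Y_i^{\pm1}$. For $f=(z-z^{-1})/(q-q^{-1})$, the latter is the image of $U_q(\mathfrak{gl}_n)$ considered in~\cite{FV}.

\section{Centre and centralisers}\label{sec:centre}

Let $N\le\infty$ be the multiplicative order of $q$, and write $C_{\mathfrak A}(\cdot)$ for the centraliser in an algebra $\mathfrak A$. An element $\sum_wa_ww\in\cK$ commutes with $R$ if and only if its support acts trivially on $R$. Therefore
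\begin{equation}\label{eq:CR}
C_\cK(R)=C_\cK(K)=\begin{cases}K&\text{if }N=\infty,\\ K[x_1^{\pm N},\dots,x_n^{\pm N}]&\text{if }N<\infty.\end{cases}
\end{equation}
By~\eqref{eq:DL}, $K$ and $\Hf$ generate $\cK^{(0)}$, while $K$ and $\Af$ generate $\cK$. Hence
\begin{equation}\label{eq:CK}
C_{\Af}(\Hf)=\Af\cap C_\cK(\cK^{(0)}),\qquad \cZ(\Af)=\Af\cap\cZ(\cK).
\end{equation}
The second equality applies also to $\bH_n=\mathfrak A_1$. Finally,
\begin{equation}\label{eq:grading}
\tY a=q^da\tY\qquad(a\in\cK^{(d)}).
\end{equation}

\subsection{The case when $q$ is not a root of unity}

\begin{theorem}\label{thm:generic}
Suppose that $q$ is not a root of unity. Then, for all $\tau$ and $f\neq0$,
\[
\cZ(\Hf)=C_{\Af}(\Hf)=\kk[\tY^{\pm1}],\qquad C_{\Af}(\tY)=\Hf .
\]
\end{theorem}
\begin{proof}
The last equality follows from~\eqref{eq:grading} and Theorem~\ref{thm:PBW}\,(1). Let $p\in C_{\Af}(\Hf)$. By~\eqref{eq:CR} and Lemma~\ref{lem:leading}\,(1), $p\in\bH_n\cap K=R$. By~\eqref{eq:CK}, $p$ commutes with all $x_ix_j^{-1}$. Conjugation by $x_ix_j^{-1}$ multiplies $Y^\mu$ by $q^{\mu_j-\mu_i}$, so only powers of $\tY$ occur in $p$. Conversely, $\tY$ is central in $\Hf$ by~\eqref{eq:grading}.
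\end{proof}

\subsection{Centre of $\Af$ at a root of unity}

For the rest of the paper, $\kk$ is an algebraically closed field and $N<\infty$. The value $N=1$ is allowed. Note that $N$ is invertible in $\kk$. Put $y_i=Y_i^N$ and $\xi_i=x_i^N$. By~\eqref{eq:CR},
\[
\cZ(\cK)=\big(\kk(y_1,\dots,y_n)[\xi_1^{\pm1},\dots,\xi_n^{\pm1}]\big)^{\fS_n}.
\]
For $\mu\in\Z^n$, let $\fS_\mu\subseteq\fS_n$ be its stabiliser, and put
\[
\Lambda_\mu=\kk[y_1^{\pm1},\dots,y_n^{\pm1}]^{\fS_\mu},\qquad\Lambda=\Lambda_0 .
\]
Elements of $\Lambda$ are central in $\bH_n$. By~\eqref{eq:duality}, so are the symmetric Laurent polynomials in the $X_i^N$.

Lemma~\ref{lem:leading}\,(3) and the identity $\prod_{k=0}^{N-1}(a-q^kb)=a^N-b^N$ give
\begin{equation}\label{eq:Cmu}
c_{x^{N\mu}}=C_\mu:=\prod_{\mu_i>\mu_j}\left(\frac{\tau^{-N}y_i-\tau^Ny_j}{y_i-y_j}\right)^{\mu_i-\mu_j}.
\end{equation}
In the notation~\eqref{eq:norm}, the definition of $\theta_g$ gives
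\begin{equation}\label{eq:thetaxi}
\theta_g(\xi^\mu)=\prod_ig^{[N]}(y_i)^{-\mu_i}\,\xi^\mu .
\end{equation}
For dominant $\mu$, that is $\mu_1\ge\dots\ge\mu_n$, and for $p\in\Lambda_\mu$, define
\begin{equation}\label{eq:m}
m_\mu(p)=\sum_{w\in\fS_n/\fS_\mu}w(p\,\Xi^\mu)\in\cZ(\cK),\qquad \Xi^\mu=C_\mu\prod_if^{[N]}(y_i)^{\mu_i^-}\,\xi^\mu .
\end{equation}
We call a linear combination of the $\xi^\nu$ \emph{lower than} $\mu$ if it involves only $\nu$ with $L(\nu)<L(\mu)$. Our first lemma bounds the centre from above.

\begin{lemma}\label{lem:upper}
Let $z=\sum_\nu a_\nu\xi^\nu$ belong to $\cZ(\cK)\cap\bH_n\cap\theta_f(\bH_n)$. Let $\mu$ be dominant, with $L(\mu)$ maximal subject to $a_\mu\ne0$. Then $\sum_{\nu\in\fS_n\mu}a_\nu\xi^\nu=m_\mu(p)$ for some $p\in\Lambda_\mu$.
\end{lemma}
\begin{proof}
The elements $z$ and $\theta_f^{-1}(z)$ lie in $\bH_n$ and have the same support. We apply Lemma~\ref{lem:leading}\,(1) to both, and use~\eqref{eq:Cmu} and~\eqref{eq:thetaxi}. This shows that
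\[
a_\mu/C_\mu\qquad\text{and}\qquad (a_\mu/C_\mu)\prod_if^{[N]}(y_i)^{\mu_i}
\]
belong to $R\cap\kk(y_1,\dots,y_n)=\kk[y_1^{\pm1},\dots,y_n^{\pm1}]$. The Laurent polynomials $f^{[N]}(y_i)$ are pairwise coprime, since they depend on different variables. So $\prod_if^{[N]}(y_i)^{\mu_i^-}$ divides $a_\mu/C_\mu$. Thus $a_\mu\xi^\mu=p\,\Xi^\mu$ for a Laurent polynomial $p$, and the $\fS_n$-invariance of $z$ gives the statement.
\end{proof}

We now show that this bound is attained. A \emph{break} of a dominant $\mu$ is an index $r$ with $\mu_r>\mu_{r+1}$.

\begin{lemma}\label{lem:division}
The algebra $\Lambda_\mu$ is generated by $\Lambda$ and the algebras $\kk[y_1,\dots,y_r]^{\fS_r}$, where $r$ runs over the breaks of $\mu$.
\end{lemma}
\begin{proof}
Add $0$ and $n$ to the list of breaks. The subalgebra in question contains the coefficients of $\prod_{i\le r}(u-y_i)$ for each $r$ in the list. By division of monic polynomials in $u$, it contains the coefficients of $\prod_{r<i\le r'}(u-y_i)$ for consecutive members $r<r'$. These coefficients and $(y_1\cdots y_n)^{-1}$ generate $\Lambda_\mu$.
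\end{proof}

For $0\le r\le n$, put $\varpi_r=(1^r,0^{n-r})$ and $\varpi_{-r}=(0^{n-r},(-1)^r)$. Let $\sigma_r$ be the $r$-th elementary symmetric polynomial.

\begin{lemma}\label{lem:minuscule}
We have $m_{\varpi_r}(p)\in\cZ(\Af)$ for all $-n\le r\le n$ and $p\in\Lambda_{\varpi_r}$.
\end{lemma}
\begin{proof}
The case $r=0$ is clear. Let $1\le r\le n$. We first prove that
\begin{equation}\label{eq:sigma}
\sigma_r(X_1^{\pm N},\dots,X_n^{\pm N})=\sum_{\nu\in\fS_n\varpi_{\pm r}}C_\nu\,\xi^\nu .
\end{equation}
Both sides lie in $\cZ(\cK)$ and have degree $\pm Nr$. By Lemma~\ref{lem:leading}\,(2), their difference is lower than $\varpi_{\pm r}$. So it suffices to check that $L(\mu)\ge L(\varpi_r)$ for all dominant $\mu$ with $\sum_i\mu_i=r$; the other sign follows from $L(-\mu)=L(\mu)$. For such $\mu$,
\[
L(\mu)=2\sum_{k=1}^n(\mu_1+\dots+\mu_k)-(n+1)r .
\]
The partial sum $\mu_1+\dots+\mu_k$ is at least $k$ if $\mu_k\ge1$, and at least $r$ if $\mu_k\le0$. For $\varpi_r$ it equals $\min(k,r)$. This proves~\eqref{eq:sigma}.

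Let $g\ne0$ be a polynomial. By~\eqref{eq:XD}, the elements
\[
\theta_g^{-1}(X_i)=A_i\,g(Y_n)\omega\,B_i,\qquad \theta_{fg}(X_i^{-1})=B_i^{-1}\,\omega^{-1}f(Y_n)g(Y_n)\,A_i^{-1}
\]
belong to $\Af$. Apply $\theta_g^{-1}$ to~\eqref{eq:sigma} with the upper sign, and $\theta_{fg}$ to~\eqref{eq:sigma} with the lower sign. By~\eqref{eq:thetaxi}, we find that $\Af$ contains
\begin{equation}\label{eq:dressed}
m_{\varpi_r}\Big(\prod_{i\le r}g^{[N]}(y_i)\Big)\qquad\text{and}\qquad m_{\varpi_{-r}}\Big(\prod_{i>n-r}g^{[N]}(y_i)\Big).
\end{equation}
For $g(z)=\prod_{k=1}^s(u_k-z)$, we have $g^{[N]}(y)=\prod_k(v_k-y)$, where the values $v_k=u_k^N\in\kk$ are arbitrary. Since $\kk$ is infinite, the span of the products $\prod_k\prod_{i\le r}(v_k-y_i)$ contains all their coefficients as polynomials in $v_1,\dots,v_s$. Up to sign, these coefficients are all the products of $s$ elementary symmetric polynomials in $y_1,\dots,y_r$. As $s$ is arbitrary, $m_{\varpi_r}(p)\in\Af$ for all $p\in\kk[y_1,\dots,y_r]^{\fS_r}$.

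The map $m_{\varpi_r}$ is $\Lambda$-linear, so Lemma~\ref{lem:division} extends this to all $p\in\Lambda_{\varpi_r}$. For $\varpi_{-r}$, we argue in the same way with the variables in reverse order. Centrality follows from~\eqref{eq:CK}.
\end{proof}

For dominant $\mu$, put $\nu_0=0$, and let $\nu_1,\dots,\nu_s$ be the non-zero terms of the decomposition
\[
\mu=\sum_{k\ge1}\varpi_{\#\{i\colon\mu_i\ge k\}}+\sum_{k\ge1}\varpi_{-\#\{i\colon\mu_i\le-k\}} .
\]

\begin{lemma}\label{lem:product}
Let $p_a\in\Lambda_{\nu_a}$ for $0\le a\le s$. Then the difference
\[
m_{\nu_0}(p_0)\cdots m_{\nu_s}(p_s)-m_\mu(p_0\cdots p_s)
\]
is lower than $\mu$. The products $p_0\cdots p_s$ span $\Lambda_\mu$.
\end{lemma}
\begin{proof}
All $\nu_a$ are dominant, and $\mu^-=\sum_a\nu_a^-$. Hence $L(\mu)=\sum_aL(\nu_a)$, $\Xi^\mu=\prod_a\Xi^{\nu_a}$ and $\fS_\mu=\bigcap_a\fS_{\nu_a}$. The terms of the product are indexed by tuples $(\nu_a')$ with $\nu'_a\in\fS_n\nu_a$, and such a term has exponent $\nu'=\sum_a\nu_a'$.

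The triangle inequality gives $L(\nu')\le L(\mu)$. Equality holds only if, for each pair $i,j$, no two of the differences $(\nu'_a)_i-(\nu'_a)_j$ have opposite signs. In that case, a permutation that makes $\nu'$ dominant makes every $\nu_a'$ dominant. So $\nu'_a=w\nu_a$ for one $w$ and all $a$. These tuples correspond bijectively to $\fS_n/\fS_\mu$, and their terms add up to $m_\mu(p_0\cdots p_s)$.

The span of the products $p_0\cdots p_s$ is the algebra generated by the $\Lambda_{\nu_a}$. Each break of $\mu$ is a break of some $\nu_a$, so this algebra is $\Lambda_\mu$ by Lemma~\ref{lem:division}.
\end{proof}

We indicate the parameters by writing $\Af(q,\tau)$ and $\Hf(q,\tau)$.

\begin{theorem}\label{thm:Frobenius}
Let $q$ have order $N<\infty$, and let $\tau\in\kk^\times$ and $f\ne0$ be arbitrary.
\begin{enumerate}[(1)]
\item We have $\cZ(\Af)=\cZ(\bH_n)\cap\theta_f(\cZ(\bH_n))$. This algebra is generated by the elements $m_{\varpi_r}(p)$ with $-n\le r\le n$ and $p\in\Lambda_{\varpi_r}$.
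\item For each dominant $\mu$, choose a $\kk$-basis of $\Lambda_\mu$ consisting of products $p_0\cdots p_s$ as in Lemma~\ref{lem:product}. The corresponding elements $m_{\nu_0}(p_0)\cdots m_{\nu_s}(p_s)$ form a basis of $\cZ(\Af)$.
\item The substitution $Y_i\mapsto Y_i^N$, $x_i\mapsto x_i^N$ defines an isomorphism
\[
\Fr\colon\cZ\big(\mathfrak A_{f^{[N]}}(1,\tau^N)\big)\longrightarrow\cZ\big(\Af(q,\tau)\big),
\]
which multiplies degrees by $N$. It sends $\sigma_r(X)$, $\sigma_r(Y)$, $\sigma_r(D)$ to the polynomial $\sigma_r$ in the $X_i^N$, in the $Y_i^N$, and in the $D_i^N$, respectively.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cZ_1$ be the span of the elements listed in~(2). Put $\cZ_2=\cZ(\cK)\cap\bH_n\cap\theta_f(\bH_n)$, which equals $\cZ(\bH_n)\cap\theta_f(\cZ(\bH_n))$. Lemma~\ref{lem:minuscule} and inclusion~\eqref{eq:intersection} give
\[
\cZ_1\subseteq\cZ(\Af)\subseteq\cZ_2 .
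\]
Let $0\ne z\in\cZ_2$, and let $L_0$ be the largest value of $L(\nu)$ for $\xi^\nu$ occurring in $z$. By Lemmas~\ref{lem:upper} and~\ref{lem:product}, we can subtract an element of $\cZ_1$ so as to cancel all terms with $L(\nu)=L_0$, changing only terms with smaller $L$ otherwise. Induction on $L_0$ gives $\cZ_2=\cZ_1$. The elements in~(2) are linearly independent because their leading parts $m_\mu(p_0\cdots p_s)$ are. This proves (1) and~(2).

For (3), apply~(1) also to the parameters $(1,\tau^N,f^{[N]})$, for which the order is $1$. By~\eqref{eq:Cmu} and~\eqref{eq:m}, the generators of the two centres are given by the same formulas, in the variables $Y_i,x_i$ and $y_i,\xi_i$ respectively. The substitution is an isomorphism between the commutative rings $\kk(Y)[x^{\pm1}]$ and $\kk(y)[\xi^{\pm1}]$, so it restricts to an isomorphism of the centres. Finally, \eqref{eq:sigma} and~\eqref{eq:thetaxi} give $\sigma_r(X^N)=m_{\varpi_r}(1)$ and $\sigma_r(D^N)=m_{\varpi_{-r}}(1)$, which implies the last statement.
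\end{proof}

\subsection{Centre of $\Hf$ at a root of unity}

\begin{theorem}\label{thm:root}
Let $q$ have order $N<\infty$, and let $\tau\in\kk^\times$ and $f\ne0$ be arbitrary.
\begin{enumerate}[(1)]
\item The subalgebras
\[
C_{\Af}(\Hf)=\bigoplus_{a=0}^{N-1}\tY^a\cZ(\Af)\qquad\text{and}\qquad C_{\Af}(\tY)=\bigoplus_{d\in N\Z}\Af^{(d)}
\]
are each other's centralisers in $\Af$.
\item We have
\[
\cZ(\Hf)=\bigoplus_{a=0}^{N-1}\tY^a\cZ(\Af)^{(0)}\cong\cZ\big(\bH^{\mathfrak{gl}_n}_{f^{[N]}}(1,\tau^N)\big)[u]/(u^N-\tY).
\]
The isomorphism from right to left is given by $\Fr$ and $u\mapsto\tY$. A basis of $\cZ(\Af)^{(0)}$ is formed by the elements of Theorem~\ref{thm:Frobenius}\,(2) with $\mu\in Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $K=\bigoplus_\beta Y^\beta\,\kk(y_1,\dots,y_n)$, where $\beta\in\{0,\dots,N-1\}^n$. The element $x_ix_j^{-1}$ acts on the summand $\beta$ by $q^{\beta_j-\beta_i}$. So the invariants of $Q$ in $K$ are the summands with $\beta_1=\dots=\beta_n$. Since $\tY$ is $\fS_n$-invariant, \eqref{eq:CR} gives
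\[
C_\cK(\cK^{(0)})=\bigoplus_{a=0}^{N-1}\tY^a\cZ(\cK).
\]
Let $z=\sum_a\tY^az_a\in\Af$ with $z_a\in\cZ(\cK)$. Conjugation by $\omega$ preserves $\bH_n$ and acts on the summands by the distinct scalars $q^{-a}$. Hence all $z_a$ lie in $\bH_n$. Conjugation by $\theta_f(\omega)=f(Y_n)^{-1}\omega$ preserves $\theta_f(\bH_n)$ and acts by the same scalars. So, by~\eqref{eq:intersection}, all $z_a$ lie in $\theta_f(\bH_n)$ as well. Theorem~\ref{thm:Frobenius}\,(1) now gives $z_a\in\cZ(\Af)$. By~\eqref{eq:CK}, this proves the formula for $C_{\Af}(\Hf)$.

The formula for $C_{\Af}(\tY)$ follows from~\eqref{eq:grading}. The first subalgebra in~(1) is generated by $\tY$ and central elements, so its centraliser is the second one. The second contains $\Hf$, so its centraliser is exactly the first.

Taking degree zero parts gives the equality in~(2). For $q=1$, it says that $\cZ(\Hf)=\cZ(\Af)^{(0)}$. The isomorphism now follows from Theorem~\ref{thm:Frobenius}\,(3), since $\Fr(\tY)=\tY^N$.
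\end{proof}

As $X_1^N\notin\Hf$, Theorems~\ref{thm:generic} and~\ref{thm:root} have the following consequence.

\begin{corollary}
Over an algebraically closed field, $\Hf$ equals its double centraliser in $\Af$ if and only if $q$ is not a root of unity. The same condition is equivalent to $\cZ(\Hf)=\kk[\tY^{\pm1}]$.
\end{corollary}

\begin{remark}
For $f=z-z^{-1}$, one finds that $f^{[N]}=z-z^{-1}$ if $N$ is odd, and that $f^{[N]}=2-z-z^{-1}$ if $N$ is even. So general polynomials $f$ arise already in the description of the centre of the algebra of~\cite{FV}. \hfill\qedsymbol
\end{remark}

\section{Structure over the centre}\label{sec:order}

We keep the assumptions that $\kk$ is algebraically closed and that $N<\infty$. The two-chart argument in the next proof follows the approach of~\cite{Ob} for $q=1$.

\begin{proposition}\label{prop:normal}
The centres $\cZ(\Af)$ and $\cZ(\Hf)$ are integrally closed domains.
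\end{proposition}
\begin{proof}
Both are subrings of the domain $K[\xi^{\pm1}]$. Put
\[
\Delta=\prod_{i\ne j}(y_i-y_j)(y_i-\tau^{2N}y_j)\in\Lambda,
\]
and let $\Delta'$ be its image under~\eqref{eq:duality}. All functions $c(q^kY_j/Y_i)$ with $i\ne j$ are units in $R[\Delta^{-1}]$. So $\bH_n[\Delta^{-1}]=R[\Delta^{-1}]\rtimes\tW$, and
\[
\cZ(\bH_n)[\Delta^{-1}]=\kk[y^{\pm1},\xi^{\pm1},\Delta^{-1}]^{\fS_n}.
\]
This ring is integrally closed, and its fraction field is the fraction field $\mathbb F$ of $\cZ(\cK)$. By~\eqref{eq:duality}, $\cZ(\bH_n)[\Delta'^{-1}]$ is integrally closed too.

The basis $X^\lambda T_wY^\mu$ shows that $\bH_n$ is free over its central subalgebra $\kk[X^{\pm N}]^{\fS_n}\otimes\Lambda$. This subalgebra is factorial, and $\Delta$, $\Delta'$ are coprime in it. Hence $\bH_n=\bH_n[\Delta^{-1}]\cap\bH_n[\Delta'^{-1}]$. The same equality then holds for the centres, so $\cZ(\bH_n)$ is integrally closed in $\mathbb F$.

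The map $\theta_f$ induces an automorphism of $\mathbb F$. By Theorem~\ref{thm:Frobenius}\,(1), $\cZ(\Af)$ is therefore integrally closed in $\mathbb F$. The degree zero part of an integrally closed graded domain is integrally closed. Finally, $\cZ(\Hf)$ is obtained from $\cZ(\Af)^{(0)}$ by adjoining an $N$-th root of the unit $\tY^N$. This extension is \'etale, since $N$ is invertible in $\kk$, so it preserves normality.
\end{proof}

\begin{theorem}\label{thm:order}
Let $q$ have order $N<\infty$, and let $\tau\in\kk^\times$ and $f\ne0$ be arbitrary. Let $(\bB,\rho)$ be either $(\Hf,n-1)$ or $(\Af,n)$.
\begin{enumerate}[(1)]
\item The algebra $\bB$ is free of finite rank over a central subalgebra $\Lambda[z_1,\dots,z_\rho]$, which is a polynomial ring over $\Lambda$.
\item The algebra $\bB$ is prime and Noetherian, and its PI degree is $N^\rho n!$.
\item The centre $\cZ(\bB)$ is a finitely generated integrally closed domain of dimension $n+\rho$. It is Cohen--Macaulay if the characteristic of $\kk$ is zero or greater than $n$.
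\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition~\ref{prop:basisA} and Lemma~\ref{lem:eS}, the filtration $\cF_m$ has associated graded algebra $\cC\otimes\cH$ as a $(\cC,\cH)$-bimodule, where
\[
\cC=\kk[X_1,\dots,X_n,D_1,\dots,D_n]/(X_1D_1,\dots,X_nD_n).
\]
Similarly, $\gr\Hf=\cC^{(0)}\otimes\cH$. The ring $\cC$ is a complete intersection of dimension $n$. The ring $\cC^{(0)}$ has a monomial basis indexed by the lattice $Q$, and its dimension is $n-1$. It is the quotient of the coordinate ring of $n\times n$ matrices of rank at most one by the $n$ diagonal entries. That coordinate ring is Cohen--Macaulay of dimension $2n-1$ \cite[Section~7.3]{BH}. So the diagonal entries form a regular sequence, and $\cC^{(0)}$ is Cohen--Macaulay.

Let $\cS\subseteq\cC$ be generated by the symmetric polynomials in the $X_i^N$ and those in the $D_i^N$. Then $\cC$ is finite over $\cS$, and hence $\cC^{(0)}$ is finite over $\cS^{(0)}$. Choose a homogeneous system of parameters $\bar z_1,\dots,\bar z_\rho$ of $\cC^{(0)}$ in $\cS^{(0)}$ if $\bB=\Hf$, and of $\cC$ in $\cS$ if $\bB=\Af$. By the Cohen--Macaulay property, the ring $\cC^{(0)}$, respectively $\cC$, is graded free of finite rank over $\kk[\bar z_1,\dots,\bar z_\rho]$.

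By Theorem~\ref{thm:Frobenius}\,(3), the $\bar z_i$ lift to central elements $z_i\in\bB$. Also, $\cH$ is free of finite rank over $\Lambda$. So $\gr\bB$ is free of finite rank over $\Lambda[\bar z_1,\dots,\bar z_\rho]$, and a homogeneous basis lifts to a basis of $\bB$ over $\Lambda[z_1,\dots,z_\rho]$.

(2) The algebra $\bB$ is Noetherian by~(1). Let $\Gamma=Q$ or $\Gamma=\Z^n$, respectively. Inverting the non-zero elements of $\Lambda$ turns $R$ into $K$, and $\bB$ into $K\rtimes(\Gamma\rtimes\fS_n)$. This is a crossed product of the commutative domain $K[x^{N\Gamma}]$ with the finite group $G=(\Gamma/N\Gamma)\rtimes\fS_n$. The group $G$ acts faithfully on $K$, because $\Gamma\cap N\Z^n=N\Gamma$. Passing to the fraction field of $K[x^{N\Gamma}]$, we obtain a central simple algebra of degree $|G|=N^\rho n!$, which is a central localisation of $\bB$. This proves~(2).

(3) By~(1), $\cZ(\bB)$ is finite over $P=\Lambda[z_1,\dots,z_\rho]$. Together with Proposition~\ref{prop:normal}, this gives the first statement. The reduced trace of an element of $\bB$ is integral over $\cZ(\bB)$, so it lies in $\cZ(\bB)$. Under the assumption on the characteristic, $|G|$ is invertible in $\kk$. Then the reduced trace divided by $|G|$ is a $P$-linear projection of $\bB$ onto $\cZ(\bB)$. Thus $\cZ(\bB)$ is a finite projective module over the regular ring $P$, and so it is Cohen--Macaulay.
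\end{proof}

\begin{remark}
It is also asked in~\cite{FV} whether $\Hf$ is related to a Coulomb branch. We record an interpretation, which we do not prove in detail and have not used. In~\cite{BEF}, the cyclotomic DAHA of level $l$ is realised in the equivariant $K$-theory of a variety over the affine flag variety of $GL_n$. The grading corresponds to the connected components, and the neutral component is the affine flag variety of $SL_n$. In view of Theorem~\ref{thm:PBW}\,(1), $\Hf$ should be regarded as the Iwahori version of the quantised $K$-theoretic Coulomb branch for the group $SL_n$ and the representation $\mathfrak{gl}_n\oplus(\C^n)^{\oplus l}$. The central element $\tY$ is then the flavour parameter for $GL_n/SL_n$. \hfill\qedsymbol
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFH} Bellamy, G., Feigin, M., Hird, N. ``Two invariant subalgebras of rational Cherednik algebras'', \textit{J. Pure Appl. Algebra} \textbf{230}, 3 (2026); arXiv:2312.13957.

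\bibitem{BEF} Braverman, A., Etingof, P., Finkelberg, M. ``Cyclotomic double affine Hecke algebras'' (with an appendix by Nakajima, H., and Yamakawa, D.), \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{53}, 5 (2020), pp.~1249--1312.

\bibitem{BFN} Braverman, A., Finkelberg, M., Nakajima, H. ``Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II'', \textit{Adv. Theor. Math. Phys.} \textbf{22}, 5 (2018), pp.~1071--1147.

\bibitem{BH} Bruns, W., Herzog, J. \textit{Cohen--Macaulay rings}, Cambridge University Press (1993).

\bibitem{Ch} Cherednik, I. \textit{Double affine Hecke algebras}, London Mathematical Society Lecture Note Series 319, Cambridge University Press (2005).

\bibitem{FH} Feigin, M., Hakobyan, T. ``On Dunkl angular momenta algebra'', \textit{J. High Energy Phys.} \textbf{2015}, 107 (2015).

\bibitem{FV} Feigin, M., Vrabec, M. ``$q$-Analogue of the degree zero part of a rational Cherednik algebra and generalised Van Diejen's Hamiltonians'', arXiv:2311.07543.

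\bibitem{GKV} Ginzburg, V., Kapranov, M., Vasserot, E. ``Residue construction of Hecke algebras'', \textit{Adv. Math.} \textbf{128} (1997), pp.~1--19.

\bibitem{Lo} Lonergan, G. ``Steenrod operators, the Coulomb branch and the Frobenius twist, I'', arXiv:1712.03711.

\bibitem{Ma} Macdonald, I.\,G. \textit{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Mathematics 157, Cambridge University Press (2003).

\bibitem{Ob} Oblomkov, A. ``Double affine Hecke algebras and Calogero--Moser spaces'', \textit{Represent. Theory} \textbf{8} (2004), pp.~243--266.

\bibitem{Te} Teleman, C. ``The r\^ole of Coulomb branches in 2D gauge theory'', \textit{J. Eur. Math. Soc.} \textbf{23} (2021), pp.~3497--3520.

\bibitem{VV} Varagnolo, M., Vasserot, E. ``Double affine Hecke algebras at roots of unity'', \textit{Represent. Theory} \textbf{14} (2010), pp.~510--600.

\bibitem{We} Weekes, A. ``Generators for Coulomb branches of quiver gauge theories'', arXiv:1903.07734.

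\end{thebibliography}
\end{document}
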